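\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\a{\alpha}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\numberwithin{equation}{section}

\begin{document}

\title[Convergence of rank $2$ hyperbolic Eisenstein series]{A short proof of the convergence of Eisenstein series on rank $2$ hyperbolic Kac--Moody groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give an elementary proof of the theorem of Carbone, Lee and Liu that Eisenstein series on rank $2$ hyperbolic Kac--Moody groups over $\R$ converge under Godement's criterion. We sum the series directly, one $SL_2$ at a time, without using its constant term. We obtain an explicit bound and need no exceptional set. The same estimate shows that the cuspidal Eisenstein series are entire.
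\end{abstract}

\maketitle

\section{Introduction}

Langlands' theory of Eisenstein series on reductive groups \cite{La} starts from their absolute convergence in Godement's range. On a Kac--Moody group, infinitely many Bruhat cells contribute to the series, and this first step already requires new arguments. In the affine case, Garland proved convergence almost everywhere \cite{G04} and then everywhere \cite{G06}. Garland, Miller and Patnaik \cite{GMP} proved that affine cuspidal Eisenstein series are entire, a phenomenon found over function fields by Braverman and Kazhdan \cite{BK}.

Carbone, Lee and Liu \cite{CLL} went beyond the affine case. They considered the group $G=KA^+N$ with generalized Cartan matrix
\begin{equation}\label{gcm}
\begin{pmatrix}2&-m\\-m&2\end{pmatrix},\qquad m\ge3,
\end{equation}
and the series
\[
E_\nu(g)=\sum_{\gamma\in\Gamma/\Gamma\cap B}\Phi_\nu(g\gamma),\qquad \Phi_\nu(kan)=a^\nu,
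\]
where $\Gamma=G_\Z$, $B$ is the Borel subgroup and $\nu$ is a quasi--character of $A^+$. Put
\[
A'=\{a\in A^+: a^{\a_1}<1,\ a^{\a_2}<1\}.
\]
Their main theorem assumes \emph{Godement's criterion}, $\mathrm{Re}\,\nu(h_{\a_i})<-2$ for $i=1,2$. It asserts that $E_\nu(kan)$ converges absolutely for $a$ in a compact subset of $A'$ and $n$ outside a subset of $N$ of measure zero. Our aim is to prove this in a simple way, and in the following stronger form.

\begin{theorem}\label{main}
If $\nu$ satisfies Godement's criterion, then $E_\nu(g)$ converges absolutely for every $g=kan\in KA'N$. More precisely, with $\sigma=\min_i\big(-\mathrm{Re}\,\nu(h_{\a_i})\big)>2$ and $\eta=\min_i a^{-\a_i}>1$,
\[
\sum_{\gamma\in\Gamma/\Gamma\cap B}|\Phi_\nu(g\gamma)|\ \le\ |a^\nu|\Big(1+2\sum_{\ell\ge1}\big(6\zeta(\sigma-1)\big)^\ell\,\eta^{1-2^\ell}\Big).
\]
\end{theorem}

The second main theorem of \cite{CLL} concerns the series $E_{s,f}$ induced from a cusp form $f$. It follows from the same estimate, again with no exceptional set.

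\begin{theorem}\label{entire}
For every unramified cusp form $f$ on $SL_2$ and every $g\in KA'N$, the series $E_{s,f}(g)$ converges absolutely for all $s\in\C$, and its sum is entire in $s$.
\end{theorem}

The earlier proofs known to us all pass through the constant term or a variant of it. In \cite{CLL} the series is integrated against a projective limit measure on $N/\Gamma\cap N$. The Gindikin--Karpelevich formula turns the integral into a sum over the Weyl group, which is estimated by explicit formulas for the real roots. Carbone, Garland, Lee, Liu and Miller \cite{CGLLM} replaced these formulas by a lemma of Looijenga, valid in any rank. They also proved everywhere convergence under a combinatorial condition on inversion sets, which holds for \eqref{gcm}, by dominating the series with a modified constant term. Entirety without an exceptional set is treated in \cite{CLL2}, and convergence over function fields in \cite{LLO}. Thus the convergence and the entirety are known, and our contribution is the proof.

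The idea is as follows. Each coset is represented by a word whose letters come alternately from the two copies of $SL_2(\Z)$ in $\Gamma$. The sum over the last letter is a classical series $\sum_{q\ge1,\,p}|p+qz|^{-\sigma}$, which is $O(1/\mathrm{Im}\,z)$. The key observation, Lemma \ref{growth}, is that \emph{$\mathrm{Im}\,z$ is at least squared from one letter to the next}. Convergence then follows from the ratio test. We use no measure on $N$, no adeles, no Gindikin--Karpelevich formula, and no estimates for inversion sets or Weyl group orbits. From the theory of $G$ we take only its basic decompositions, listed in Section \ref{group}. Unlike the method of \cite{CGLLM}, the argument is particular to rank $2$.

Several ingredients come from earlier work. The coset representatives are modelled on Steinberg's for Chevalley groups \cite[\S8]{St}. They describe paths in the Tits building, a tree, which was used for Eisenstein series over finite fields in \cite{ACG}. The comparison of an $SL_2$ sum with an integral is classical, and its repeated use along a reduced word appears in \cite[\S4]{CGLLM}. There each step reflects the parameter $\nu$; here $\nu$ stays fixed and we follow the point $z$. The use of rapid decay to prove entirety is taken from \cite{GMP} and \cite{CLL}.

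\section{The Kac--Moody group and its $SL_2$ subgroups}\label{group}

We keep the setting of \cite{CLL}. The Kac--Moody algebra of \eqref{gcm} has simple roots $\a_i$, simple coroots $h_{\a_i}$ and Chevalley generators $e_i,f_i$, for $i=1,2$. Throughout, $j$ denotes the index other than $i$, so that $\a_i(h_{\a_i})=2$ and $\a_j(h_{\a_i})=-m$. The Weyl group $W$ is the infinite dihedral group on the simple reflections $r_1,r_2$.

Fix an integrable irreducible module with highest weight $\lambda\ne0$ and highest weight vector $v_\lambda$. Let $V_\Z$ be the lattice generated from $v_\lambda$ by the divided powers of the $e_i$ and $f_i$. It is the direct sum of its weight spaces. The group $G$ acts on $V_\R=\R\otimes V_\Z$, and is the completion of the group generated by $\chi_{\a_i}(x)=\exp(xe_i)$ and $\chi_{-\a_i}(x)=\exp(xf_i)$, $x\in\R$. The subgroups $\Gamma$ and $K$ are the stabilizers of $V_\Z$ and of the standard inner product. The torus $A$ (resp.\ $A^+$) consists of the elements $h_{\a_1}(t_1)h_{\a_2}(t_2)$ with $t_i\neq0$ (resp.\ $t_i>0$), and $h_{\a_i}(t)^\nu=t^{\nu(h_{\a_i})}$. Finally, $N$ is the completed subgroup generated by the positive real root groups. It is normalized by $A$, and $B=AN$.

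We use the following standard facts; see \cite{CG}, \cite[\S6.1]{Ku}, \cite{DGH} and the summary in \cite[\S\S2--3]{CLL2}.
\begin{enumerate}
\item[(G1)] There are homomorphisms $\varphi_i:SL_2(\R)\to G$ sending $\sm1x01$, $\sm10x1$ and $\sm t00{t^{-1}}$ to $\chi_{\a_i}(x)$, $\chi_{-\a_i}(x)$ and $h_{\a_i}(t)$. They map $SO(2)$ into $K$ and $SL_2(\Z)$ into $\Gamma$. The image $L_i$ of $\varphi_i$ commutes with each $a\in A^+$ such that $a^{\a_i}=1$.
\item[(G2)] (Levi decomposition) $N=\chi_{\a_i}(\R)\ltimes N_i$ for a subgroup $N_i$ normalized by $L_i$.
\item[(G3)] (Bruhat decomposition) $G=\bigsqcup_{w\in W}B\dot wB$. Here $\dot r_i=\varphi_i\sm0{-1}10$, which normalizes $A$, and $\dot w\in\Gamma$ is the product of the $\dot r_i$ along the reduced expression of $w$.
\item[(G4)] (Iwasawa decomposition) Each $g\in G$ is uniquely a product $k_ga_gn_g$ with $k_g\in K$, $a_g\in A^+$ and $n_g\in N$.
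\end{enumerate}

To $g\in G$ we attach two points of the upper half plane. For $i=1,2$, write $n_g\in\chi_{\a_i}(x)N_i$ and set
\[
y_i(g)=a_g^{-\a_i},\qquad z_i(g)=x+\sqrt{-1}\,y_i(g).
\]
Then $g\in KA'N$ if and only if $y_1(g)>1$ and $y_2(g)>1$.

\begin{lemma}\label{step}
Let $g\in G$, $\delta=\varphi_i\sm p*q*$ and $\tau=|p+qz_i(g)|$. Then $a_{g\delta}=a_g\,h_{\a_i}(\tau)$. In particular,
\[
y_i(g\delta)=\tau^{-2}y_i(g),\qquad y_j(g\delta)=\tau^{m}y_j(g).
\]
\end{lemma}

\begin{proof}
Put $t=y_i(g)^{-1/2}$ and $x=\mathrm{Re}\,z_i(g)$. Then $a_g=h_{\a_i}(t)a_0$ with $a_0^{\a_i}=1$. By (G1) and (G2),
\[
g\delta\in K\varphi_i(M)a_0N,\qquad
M=\begin{pmatrix}t&0\\0&t^{-1}\end{pmatrix}\begin{pmatrix}1&x\\0&1\end{pmatrix}\begin{pmatrix}p&*\\q&*\end{pmatrix}.
\]
The first column of $M$ is $(t(p+qx),\,q/t)$, of length $t\tau$. By Gram--Schmidt, $\varphi_i(M)\in Kh_{\a_i}(t\tau)N$, and so $g\delta\in Ka_gh_{\a_i}(\tau)N$.
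\end{proof}

\section{Coset representatives}

For each pair of coprime integers $(p,q)$ with $q\ge1$, choose one matrix $\sm p*q*\in SL_2(\Z)$, and let $\delta_i(p,q)$ be its image under $\varphi_i$. Let $D_i\subset\Gamma$ be the set of these elements. A \emph{word} of length $\ell\ge0$ is a sequence $\delta_1,\dots,\delta_\ell$ with $\delta_k\in D_{i_k}$, where the indices $i_k$ alternate between $1$ and $2$. We write $\gamma=\delta_1\cdots\delta_\ell$ both for the word and for its product.

\begin{lemma}\label{words}
Every coset in $\Gamma/\Gamma\cap B$ contains a word.
\end{lemma}

\begin{proof}
Let $\gamma\in\Gamma\cap B\dot wB$, where $w=r_{i_1}\cdots r_{i_\ell}$ is reduced. We show by induction on $\ell$ that $\gamma\in D_{i_1}\cdots D_{i_\ell}B$, the case $\ell=0$ being trivial. Put $i=i_1$ and $w=r_iw'$. By (G2),
\[
\gamma=\chi_{\a_i}(x)\,\dot r_i\,g'\qquad\text{with } x\in\R,\quad g'\in B\dot w'B.
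\]
Suppose that $x$ is rational, say $x=p/q$ in lowest terms with $q\ge1$. Then $\chi_{\a_i}(x)\dot r_i=\varphi_i\sm x{-1}10$ lies in $\delta_i(p,q)B$, since the two matrices have proportional first columns. Hence $\delta_i(p,q)^{-1}\gamma\in\Gamma\cap B\dot w'B$, and the induction hypothesis applies.

It remains to see that $x$ is rational. For this we may assume $w'\ne1$, since otherwise we can multiply $\gamma$ and $g'$ on the right by $\dot r_j$ without changing $x$. Let $\mu=w'\lambda$. The real root $w'^{-1}\a_i$ is positive, so $\mu+n\a_i$ is not a weight for $n>0$. This root is not simple, as its reflection $w'^{-1}r_iw'$ has length greater than $1$. Its coroot therefore involves both simple coroots, and $\mu(h_{\a_i})>0$. Thus the weight of $v=\dot r_i\dot w'v_\lambda\in V_\Z$ is negative on $h_{\a_i}$, and $e_iv\ne0$.

Now $g'v_\lambda$ is the sum of $c\,\dot w'v_\lambda$, for some $c\ne0$, and of vectors of weights higher than $\mu$. These higher weights lie outside $\mu+\Z\a_i$, and $L_i$ changes weights only by multiples of $\a_i$. So the part of $\gamma v_\lambda$ with weights in $\mu+\Z\a_i$ is
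\[
c\exp(xe_i)v=c\,v+cx\,e_iv+\cdots.
\]
Each weight component of $\gamma v_\lambda$ lies in $V_\Z$, as do the nonzero vectors $v$ and $e_iv$. Hence $c$ and $cx$ are rational, and so is $x$.
\end{proof}

\section{Convergence of the Eisenstein series}

Fix $g\in KA'N$ and put $\eta=\min(y_1(g),y_2(g))>1$. For a word $\gamma=\delta_1\cdots\delta_\ell$ with $\delta_k=\delta_{i_k}(p_k,q_k)$, define
\[
g_k=g\delta_1\cdots\delta_k,\qquad \tau_k=|p_k+q_kz_{i_k}(g_{k-1})|,\qquad T(\gamma)=\tau_1\cdots\tau_\ell .
\]
Note that $\tau_k$ depends only on the first $k$ letters. Lemma \ref{step} gives, for $0\le k\le\ell$,
\begin{align}
a_{g_k}&=a_g\,h_{\a_{i_1}}(\tau_1)\cdots h_{\a_{i_k}}(\tau_k),\label{torus}\\
y_1(g_k)\,y_2(g_k)&=(\tau_1\cdots\tau_k)^{m-2}\,y_1(g)\,y_2(g).\label{product}
\end{align}

\begin{lemma}\label{growth}
For every word and $1\le k\le\ell$, we have $\tau_k\ge y_{i_k}(g_{k-1})\ge\eta^{2^{k-1}}$.
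\end{lemma}

\begin{proof}
The first inequality holds because $q_k\ge1$. The second is clear for $k=1$. Assume it for $1,\dots,k$, where $k<\ell$. Put $i=i_k$ and $j=i_{k+1}$, and write $y_i,y_j$ for the values at $g_{k-1}$. Since $\tau_1,\dots,\tau_{k-1}\ge1$, we have $y_iy_j\ge1$ by \eqref{product}. Therefore
\[
y_j(g_k)=\tau_k^m\,y_j\ \ge\ y_i^m\,y_j\ \ge\ y_i^{m-1}\ \ge\ y_i^2\ \ge\ \eta^{2^k}.\qedhere
\]
\end{proof}

\begin{corollary}\label{sum}
Let $\sigma>2$ and $C=6\zeta(\sigma-1)$. Then
\[
\sum_{\text{\rm words }\gamma}T(\gamma)^{-\sigma}\ \le\ 1+2\sum_{\ell\ge1}C^\ell\eta^{1-2^\ell}\ <\ \infty.
\]
\end{corollary}

\begin{proof}
Let $z$ have imaginary part $y>0$, and let $q\geq 1$. The function $p\mapsto|p+qz|^{-\sigma}$ is monotone on each side of its maximum, so
\[
\sum_{p\in\Z}|p+qz|^{-\sigma}\le2(qy)^{-\sigma}+\int_\R(u^2+q^2y^2)^{-\sigma/2}\,du\le2(qy)^{-\sigma}+\pi(qy)^{1-\sigma}.
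\]
Summing over $q$, we get
\begin{equation}\label{sl2}
\sum_{q\ge1}\sum_{p\in\Z}|p+qz|^{-\sigma}\le2\zeta(\sigma)\,y^{-\sigma}+\pi\zeta(\sigma-1)\,y^{1-\sigma},
\end{equation}
which is at most $C/y$ when $y\ge1$. By Lemma \ref{growth}, whatever the letters $\delta_1,\dots,\delta_{k-1}$ are,
\[
\sum_{\delta_k\in D_{i_k}}\tau_k^{-\sigma}\le C\eta^{-2^{k-1}}.
\]
Fix $\ell\ge1$ and one of the two values of $i_1$. Summing $T(\gamma)^{-\sigma}$ over $\delta_\ell$, then over $\delta_{\ell-1}$, and so on, gives at most $\prod_{k=1}^\ell C\eta^{-2^{k-1}}=C^\ell\eta^{1-2^\ell}$. The sum over $\ell$ converges by the ratio test, and the empty word contributes $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For a word $\gamma$, all $\tau_k$ are at least $1$, so \eqref{torus} gives
\[
|\Phi_\nu(g\gamma)|=|a_g^\nu|\prod_{k=1}^\ell\tau_k^{\,\mathrm{Re}\,\nu(h_{\a_{i_k}})}\le|a_g^\nu|\,T(\gamma)^{-\sigma}.
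\]
Now apply Lemma \ref{words} and Corollary \ref{sum}.
\end{proof}

The next two remarks are not needed for either theorem.

\begin{remark}
Godement's criterion cannot be weakened. The elements of $D_i$ lie in distinct cosets, and they contribute $a_g^\nu\sum|p+qz_i(g)|^{\nu(h_{\a_i})}$, summed over coprime pairs with $q\ge1$. This classical series is not absolutely convergent when $\mathrm{Re}\,\nu(h_{\a_i})\ge-2$. In particular, the larger range $\mathrm{Re}\,\nu(h_{\a_i})<-1$ proposed in \cite[Conjecture 5.3]{CLL} is not attainable.
\end{remark}

\begin{remark}
The method also covers the interior of the Tits cone, which is the region considered in \cite{CGLLM}. Let $\theta>1$ satisfy $\theta+\theta^{-1}=m$. The region is given by $y_i(g)^\theta y_j(g)>1$ for $i=1,2$. For such a $g$ and any word, put $Y_k=\log y_i(g_{k-1})$ and $F_k=\theta Y_k+\log y_j(g_{k-1})$, where $i=i_k$. Lemma \ref{step} and the inequality $\log\tau_k\ge Y_k$ give
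\begin{align*}
Y_{k+1}&=\log y_j(g_{k-1})+m\log\tau_k\ \ge\ F_k+\theta^{-1}Y_k,\\
F_{k+1}&=\theta\log y_j(g_{k-1})+Y_k+(\theta^2-1)\log\tau_k\ \ge\ \theta F_k.
\end{align*}
Since $F_1>0$, induction gives $Y_{k+1}\ge\theta^{k-1}F_1+\min(Y_1,0)$. By \eqref{sl2} with $\sigma=-\mathrm{Re}\,\nu(h_{\a_{i_k}})$, the sum over the $k$-th letter has a finite bound which is independent of the preceding letters and tends to $0$ as $k\to\infty$. Summing letter by letter as before, we find that $E_\nu(g)$ converges absolutely.
\end{remark}

\section{Entirety of the cuspidal series}

Let $P=B\cup B\dot r_1B$, and let $\varpi_2$ be the weight with $\varpi_2(h_{\a_1})=0$ and $\varpi_2(h_{\a_2})=1$. Let $f$ be an unramified cusp form, that is, a cusp form on $SO(2)\backslash SL_2(\R)/SL_2(\Z)$. For $z=x+\sqrt{-1}\,y$, write $f(z)$ for its value at $\sm{y^{-1/2}}00{y^{1/2}}\sm1x01$. In this coordinate the cusp is at $y=\infty$. The classical rapid decay of cusp forms (see \cite{Bu}) says that for each $n\ge0$ there is a constant $C_n$ such that
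\begin{equation}\label{decay}
|f(z)|\le C_n\,y^{-n}\qquad\text{for }y\ge1.
\end{equation}
In our notation, the cuspidal Eisenstein series of \cite[\S7]{CLL} is\footnote{For odd $m$, right multiplication by $h_{\a_2}(-1)\in\Gamma\cap P$ replaces $z_1$ by $-\bar z_1$. Unless $f$ is even, the terms are then defined only up to this substitution. Our bound involves only $\mathrm{Im}\,z_1$, so it holds for either choice.}
\[
E_{s,f}(g)=\sum_{\gamma\in\Gamma/\Gamma\cap P}a_{g\gamma}^{\,s\varpi_2}\,f\big(z_1(g\gamma)\big).
\]

\begin{proof}[Proof of Theorem \ref{entire}]
Since $D_1\subset\Gamma\cap P$, Lemma \ref{words} shows that each coset is represented by a word $\gamma$ which is empty or ends in a letter from $D_2$. In the second case, Lemmas \ref{step} and \ref{growth} give $y_2(g\gamma)=\tau_\ell^{-2}y_2(g_{\ell-1})\le1$. Then \eqref{product} yields
\[
y_1(g\gamma)\ge T(\gamma)^{m-2}\ge T(\gamma)\ge1,
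\]
and this holds for the empty word as well. By \eqref{torus}, the ratio $a_{g\gamma}^{\varpi_2}/a_g^{\varpi_2}$ is a product of some of the $\tau_k$, so it lies between $1$ and $T(\gamma)$. Hence, for $|s|\le n$, we obtain from \eqref{decay} that
\[
\big|a_{g\gamma}^{\,s\varpi_2}f\big(z_1(g\gamma)\big)\big|\ \le\ |a_g^{s\varpi_2}|\,T(\gamma)^n\cdot C_{n+3}\,T(\gamma)^{-n-3}\ =\ C_{n+3}\,|a_g^{s\varpi_2}|\,T(\gamma)^{-3}.
\]
By Corollary \ref{sum} with $\sigma=3$, the series converges absolutely and uniformly on the disc $|s|\le n$. Its terms are entire and $n$ is arbitrary, so its sum is entire.
\end{proof}

\end{document}
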